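\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Are rapidly rotating Ellis-Bronnikov wormholes stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show by matched asymptotic expansions that four-dimensional Ellis-Bronnikov wormholes are linearly unstable when they rotate sufficiently fast, for every fixed asymmetry.
The unstable mode is an oscillation of the throat, amplified by the emission of phantom waves.
For a symmetric wormhole with throat parameter $r_0$ and angular momentum $J\gg r_0^2$, its frequency is $\omega\simeq\pm r_0/(2J)+i\,r_0^3/(2\pi J^2)$.
This answers the conjecture of stabilization by rapid rotation in the negative.
We also prove that symmetric rotating wormholes have no radial-led zero mode at any spin, and we obtain the second unstable mode of slowly rotating, nearly symmetric wormholes in closed form.
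\end{abstract}

\section{Introduction}

Wormholes are studied as horizonless alternatives to black holes, which they can only be if they live long enough.
The simplest examples in General Relativity are the Ellis-Bronnikov (EB) wormholes, supported by a phantom scalar field \cite{EB}.
The static ones have a growing radial mode \cite{static}, and rotation was proposed as a remedy \cite{Matos}.
Rotating EB wormholes have been constructed perturbatively \cite{KS} and numerically \cite{KK,Volkov}.
At large spin they approach the extremal Kerr geometry.

Azad, Bl\'azquez-Salcedo, Khoo and Kunz \cite{Azad} computed the radial mode to second order in the angular momentum $J$.
Its growth rate decreases and extrapolates to zero at a critical value $J_c$, while a second unstable mode appears.
They conjectured that the two modes merge and disappear, so that rapidly rotating wormholes are stable.

The evidence since then has been mixed.
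In two related problems governed by ordinary differential equations, numerical work shows that the merged modes survive as a complex unstable pair.
These are the charged static wormholes \cite{GGS,charged} and the five-dimensional wormholes with equal angular momenta \cite{5Dold,5D}.
The same behavior was conjectured for rotation in four dimensions \cite{charged}.
On the other hand, nonlinear evolutions in four dimensions detect no growth at the highest spins evolved \cite{SN}, and no unstable mode was found for azimuthal numbers 2 and 3 \cite{Khoo}.
To our knowledge, no radial-led mode of a rapidly rotating four-dimensional EB wormhole has been computed.

Here we compute such a mode analytically, by expanding around the extremal limit, and find that it grows.
This is a leading-order matched asymptotic calculation, in which the neglected terms are estimated by power counting and not bounded rigorously.
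We then give an exact argument that excludes a zero mode on the whole symmetric rotating family.

Several ingredients come from earlier work.
The matching of a long AdS$_2$ throat to near-extremal mouths is due to Maldacena, Milekhin and Popov \cite{MMP}, and oscillations of such throats were found by Maldacena and Qi \cite{MQ}.
The Jackiw-Teitelboim (JT) sector of extremal Kerr was derived in vacuum in \cite{CG,Castro}.
The Euclidean version of our static throat solution appears in \cite{GG}.
The amplification resembles the radiation-driven instability of rotating stars \cite{FS}, with the signs of the energies reversed.

\section{EB Wormholes in Rapid Rotation}

With $G=1$, the action and the field equations are
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\big[\mathrm{R}+2\partial_\mu\Phi\,\partial^\mu\Phi\big],\qquad
\mathrm{R}_{\mu\nu}=-2\partial_\mu\Phi\,\partial_\nu\Phi,\qquad \Box\Phi=0 .
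\end{equation}
The rotating wormholes have the form \cite{KK}
\begin{equation}\label{metric}
ds^2=-e^fdt^2+e^{-f}\big[e^\nu(dr^2+R^2d\theta^2)+R^2\sin^2\theta\,(d\varphi-w\,dt)^2\big],\qquad \Phi=qx,
\end{equation}
where $R^2=r^2+r_0^2$, $r=r_0\tan x$, and $f,\nu,w$ depend on $r$ and $\theta$.
We set $f(+\infty)=0$ and define the asymmetry parameter $C$ by $f(-\infty)=-\pi C/r_0$, as in the static case.
To treat both ends alike we introduce
\begin{equation}
L_+=r_0,\qquad L_-=r_0\,e^{\pi C/2r_0},\qquad y=\pi/2-|x| .
\end{equation}
In the end $x\to\pm\pi/2$ the normalized radius and time are $\rho=L_\pm|\tan x|$ and $t_\pm=tL_+/L_\pm$.
There the mass is $M_\pm$, and $\Phi\simeq\Phi_\pm-Q_\pm/\rho$ with $Q_\pm=\pm qL_\pm$.
The solutions are labeled by $L_+$, $L_-$ and $J>0$.

From the numerical constructions \cite{KK,Volkov,SN} we take the following input: as $J/r_0^2\to\infty$ at fixed $C$, each side tends to the exterior of extremal Kerr with mass $\sqrt J$.
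Our expansion parameter is
\begin{equation}
\epsilon=\frac{L_++L_-}{\pi\sqrt J}\ll1 .
\end{equation}
We call $\rho\ll\sqrt J$ the throat region and $\rho\gg L_\pm$ the mouth regions.
Throughout we consider axisymmetric fields that are symmetric about the equator, which is the sector of the radial-led modes.

Any axisymmetric solution can be written as $ds^2=X(d\varphi+\mathcal A)^2+X^{-1}h_{ab}dx^adx^b$.
Let $Y$ be the twist potential.
It equals $\pm4J$ on the two halves of the axis, and $J$ is conserved.
Then $\Psi=(X,Y)$ is a wave map from $h$ to the hyperbolic plane with metric $(dX^2+dY^2)/X^2$, and \cite{Geroch}
\begin{equation}\label{3d}
\mathrm{R}_{ab}(h)=\frac{\partial_aX\partial_bX+\partial_aY\partial_bY}{2X^2}-2\partial_a\Phi\,\partial_b\Phi,\qquad \Box_h\Phi=0 .
\end{equation}
In the throat region we set $z=\cos\theta$ and
\begin{gather}
h=4J^2\big[(1-z^2)\gamma_{ij}dx^idx^j+e^{2D}dz^2\big],\nonumber\\
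X=\frac{4J}{\cosh s},\qquad Y=4J\tanh s,\qquad s=\ln\frac{1+z}{1-z}-zD ,\label{ansatz}
\end{gather}
where $\gamma_{ij}$, $D$ and $\Phi$ depend on time and radius.
For $D=\Phi=0$ and $\gamma$ the unit AdS$_2$ metric, this is the near-horizon geometry of extremal Kerr \cite{BH}.
The axis is regular, because $X/\sin^2\theta$ and $g_{\theta\theta}$ both tend to $2Je^D$ there.
The spheres have area $8\pi Je^D$.

The first term on the right of (\ref{3d}) is now $\frac12\partial_as\,\partial_bs$.
With $\nabla$ and $\Box$ referring to $\gamma$, the Ricci tensor of $h$ is
\begin{gather}
\mathrm{R}_{ij}=\Big(\tfrac12\mathrm{R}(\gamma)+e^{-2D}\Big)\gamma_{ij}-e^{-D}\nabla_i\nabla_je^D,\nonumber\\
\mathrm{R}_{zi}=-\frac{z\,\partial_iD}{1-z^2},\qquad
\mathrm{R}_{zz}=\frac{2}{(1-z^2)^2}-\frac{e^D\Box e^D}{1-z^2}.
\end{gather}
We count $D$ and $\Phi^2$ as $O(\epsilon)$ and drop terms of order $\epsilon^2$.
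The $zi$ equation then holds identically.
The $zz$ equation and the wave map equation $\Box_hs=0$ both give $\Box D=2D$.
The trace of the $ij$ equation gives $\mathrm{R}(\gamma)=-2+6D-2(\nabla\Phi)^2$, which fixes the $O(\epsilon)$ correction to $\gamma$.
What remains is
\begin{equation}\label{JT}
\nabla_i\nabla_jD-\gamma_{ij}D=2\partial_i\Phi\,\partial_j\Phi-\gamma_{ij}(\nabla\Phi)^2,\qquad \Box\Phi=0,\qquad
\gamma=\frac{-d\tau^2+dx^2}{\cos^2x}.
\end{equation}
These are the JT equations with a phantom source.
Their trace is $\Box D=2D$, and their other two components are
\begin{equation}\label{comp}
D_{\tau\tau}-\tan x\,D_x+\sec^2x\,D=\Phi_\tau^2+\Phi_x^2,\qquad
D_{\tau x}-\tan x\,D_\tau=2\Phi_\tau\Phi_x .
\end{equation}

The ansatz omits the gravitational and scalar multipoles with $\mathrm l\ge2$.
At leading order these are free fields on AdS$_2$ of dimension $\mathrm l+1$ \cite{BH,DRS,Castro}.
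Their normal frequencies with respect to $\tau$ are $\pm(\mathrm l+1+n)$, $n=0,1,\dots$.
Their static solutions grow like $|\tan x|^{\mathrm l}$ towards at least one end.
Since they must stay bounded at $|\tan x|\sim1/\epsilon$, they are at most $O(\epsilon^2)$ in the background throat.

The Kerr metric with mass $M$ close to $\sqrt J$ has the form (\ref{ansatz}) for small $\rho=r_{\rm BL}-M$, where $r_{\rm BL}$ is the Boyer-Lindquist radius.
At leading order
\begin{equation}\label{kerr}
D=\frac{\rho}{\sqrt J},\qquad \gamma=-\frac{\Delta\,dt_\pm^2}{4J^2}+\frac{d\rho^2}{\Delta},\qquad \Delta=\rho^2+\frac{J^2}{M^2}-M^2 .
\end{equation}
Hence the mass of a mouth can be read off from the throat solution through
\begin{equation}\label{mass}
I\equiv(\nabla D)^2-D^2\ \longrightarrow\ 4\big(1-M_\pm/\sqrt J\big)\qquad (x\to\pm\pi/2).
\end{equation}

The static solution of (\ref{JT}) with $\Phi=qx$ is
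\begin{equation}\label{D0}
D_0=q^2\big[1+(x+c)\tan x\big],\qquad D_0'=\frac{q^2W}{\cos^2x},\qquad W=x+c+\sin x\cos x ,
\end{equation}
with a constant $c$.
Let $\ell_\pm=\pi/2\pm c$, so that $D_0\simeq q^2\ell_\pm|\tan x|$ at the two ends.
Comparison with (\ref{kerr}) and (\ref{mass}) yields
\begin{equation}\label{match}
q^2=\epsilon,\qquad L_\pm=\epsilon\,\ell_\pm\sqrt J,\qquad \tau=\frac{L_\pm t_\pm}{2J}=\frac{r_0t}{2J},\qquad M_\pm=\sqrt J-\frac{L_\pm^2}{4\sqrt J}.
\end{equation}
Table~\ref{tab} compares the predicted $q$ and $M_+$ with published numerical solutions.
No parameter is fitted, and the agreement improves as $J$ grows.

\begin{table}[h!]
\centering
\begin{tabular}{||cc|cc|cc|cc||}
\hline
 & & \multicolumn{2}{c|}{$q$} & \multicolumn{2}{c|}{$M_+/r_0$} & \multicolumn{2}{c||}{Eq.~(\ref{main})}\\
$C/r_0$ & $J/r_0^2$ & \cite{SN} & (\ref{match}) & \cite{SN} & (\ref{match}) & $\omega_Rr_0$ & $\omega_Ir_0$\\
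\hline
0 & 12.235 & 0.4157 & 0.4266 & 3.431 & 3.426 & $4.1\cdot10^{-2}$ & $1.1\cdot10^{-3}$\\
1 & 34.550 & 0.5327 & 0.5609 & 5.840 & 5.835 & $1.4\cdot10^{-2}$ & $6.4\cdot10^{-4}$\\
1 & 152.16 & 0.3785 & 0.3872 & 12.316 & 12.315 & $3.3\cdot10^{-3}$ & $3.3\cdot10^{-5}$\\
1 & 4053.8 & 0.1698 & 0.1704 & 63.666 & 63.666 & $1.2\cdot10^{-4}$ & $4.7\cdot10^{-8}$\\
\hline
\end{tabular}
\caption{Background data from Table III of \cite{SN}, compared with (\ref{match}). The last two columns give the unstable mode at leading order.}
\label{tab}
\end{table}

\section{Stability Analysis: Radial Perturbations}

We use the time dependence $e^{-i\omega t}=e^{-i\omega_\pm t_\pm}=e^{-i\sigma\tau}$, so that $\omega_\pm=\sigma L_\pm/2J$ and $\omega=\omega_+$.
A mode with $\omega=\omega_R+i\omega_I$ is unstable if $\omega_I>0$.
(The sign convention of \cite{Azad} is the opposite one.)
In the throat region we write
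\begin{equation}
\delta\Phi=u(x)\,e^{-i\sigma\tau},\qquad \delta D=\frac{2q\,v(x)}{\cos x}\,e^{-i\sigma\tau}.
\end{equation}
For $\sigma\ne0$ the linearization of (\ref{comp}) is
\begin{equation}\label{uv}
v'=u\cos x,\qquad u'\cos x+u\sin x=(1-\sigma^2)\,v .
\end{equation}
This system is regular for $|x|<\pi/2$.
It implies the remaining equations, $u''+\sigma^2u=0$ and $\Box\,\delta D=2\,\delta D$.

The scalar perturbation at fixed area is gauge invariant:
\begin{equation}
\delta\Phi-\frac{q\,\delta D}{D_0'}=Z\,e^{-i\sigma\tau},\qquad Z=u-2vZ_0,\qquad Z_0=\frac{\cos x}{W}.
\end{equation}
From (\ref{uv}) and $W'=2\cos^2x$ we obtain the master equation
\begin{equation}\label{master}
Z''+(\sigma^2-V)Z=0,\qquad V=\frac{8\sin x\cos x}{W}+\frac{8\cos^4x}{W^2}.
\end{equation}
The potential has a pole at the minimal sphere $W=0$, which only reflects the division by $D_0'$.
For $\sigma^2\neq1$ the map $(u,v)\mapsto Z$ is one-to-one, so every solution of (\ref{master}) comes from a regular perturbation.
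In particular, all solutions are single valued around the pole.

We will see that the mouths impose $Z(\pm\pi/2)=0$ at leading order.
For $\sigma^2\ne1$ this means $u(\pm\pi/2)=0$, which gives standing phantom waves with $\sigma=\pm2,\pm3,\dots$.
There is one more solution,
\begin{equation}\label{breath}
\sigma=\pm1,\qquad u=0,\qquad v=\text{const},\qquad Z\propto Z_0 .
\end{equation}
In this breathing mode the area of the throat oscillates.
It is not a gauge mode, because $Z\neq0$.
It is also not degenerate with any omitted multipole, because those have $|\sigma|\ge3$.

\section{Matching Method}

Towards the ends of the throat the phantom stress becomes negligible and $I$ becomes constant.
The geometry, perturbed or not, is then (\ref{kerr}) in coordinates with $\rho=\sqrt J\,D$.
Thus $Z$ continues into each mouth as the perturbation of $\Phi$ at fixed Boyer-Lindquist radius.

We first estimate the metric perturbation that remains in a mouth in these coordinates.
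Let $M=\sqrt J$, and let $a$ be the relative amplitude of the mode.
Then $\delta D=O(\epsilon a)$ in the throat and $\delta Q_\pm=O(\epsilon^{3/2}Ma)$.
Since $M\omega=O(\epsilon)$, the field at $\rho\sim M$ is quasi-stationary, and it has two parts.
The part sourced by the phantom stress is of order $Q\,\delta Q/M^2=O(\epsilon^3a)$.
The other part consists of vacuum multipoles with $\mathrm l\ge2$ that decay outwards.
On extremal Kerr the stationary axisymmetric solutions of the Teukolsky equation are pure powers of $\rho$, so these multipoles grow inwards like $(M/\rho)^{\mathrm l+1}$.
They are at most $O(\epsilon a)$ at $\rho\sim\epsilon M$, and hence $O(\epsilon^4a)$ at $\rho\sim M$.
Altogether,
\begin{equation}\label{small}
\delta g=O(\epsilon^3a)\qquad\text{at }\rho\sim M .
\end{equation}

We may therefore treat $\delta\Phi$ as a test field on extremal Kerr.
The radial function of the lowest spheroidal harmonic obeys
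\begin{equation}
\frac{d}{d\rho}\Big(\rho^2\frac{dZ}{d\rho}\Big)+\Big[\frac{\omega_\pm^2\big((\rho+M)^2+M^2\big)^2}{\rho^2}-\Lambda\Big]Z=0,\qquad \Lambda=O(M^2\omega_\pm^2).
\end{equation}
For $\epsilon M\ll\rho\ll M/\epsilon$ the bracket is negligible, and the solutions are $1$ and $1/\rho$.
For $\rho\gg M$ the outgoing solution is $e^{i\omega_\pm\rho}/\rho$, to leading order in $M\omega_\pm$.
It selects the combination $Z\propto1/\rho+i\omega_\pm$.
With $\rho\simeq L_\pm/y$, this becomes a boundary condition for (\ref{master}):
\begin{equation}\label{bc}
Z=-i\sigma b_\pm\,\partial_nZ\quad\text{at }x=\pm\frac\pi2,\qquad b_\pm=\frac{L_\pm^2}{2J}=\frac{\epsilon^2\ell_\pm^2}{2},
\end{equation}
where $\partial_n=\pm\partial_x$ is the outward derivative.

Condition (\ref{bc}) contains the leading effect of radiation.
We have dropped larger, non-radiative corrections of order $\epsilon$.
These respect the symmetry $(t,\varphi)\to(-t,-\varphi)$ and move a simple real frequency along the real axis.
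The energy balance in the next section confirms that they do not affect the leading growth rate.

\section{Radial Instability}

Since $Z_0$ solves (\ref{master}) with $\sigma=1$, any solution $Z$ satisfies
\begin{equation}\label{green}
\big[ZZ_0'-Z_0Z'\big]_{-\pi/2}^{\pi/2}=(\sigma^2-1)\int ZZ_0\,dx ,
\end{equation}
where the path avoids the pole through the complex plane.
For the breathing mode, $Z\to Z_0$ as $\epsilon\to0$.
At the ends $Z_0=0$ and $(\partial_nZ_0)^2=1/\ell_\pm^2$.
By (\ref{bc}), the left side of (\ref{green}) is therefore $-i\sigma\sum_\pm b_\pm/\ell_\pm^2=-i\sigma\epsilon^2$ at leading order.
On the right side,
\begin{equation}\label{norm}
\int Z_0^2\,dx=\Big[-\frac1{2W}\Big]_{-\pi/2}^{\pi/2}=-\frac{\pi}{2\ell_+\ell_-}.
\end{equation}
This integral is nonzero, so the eigenvalue is simple and persists under small corrections.
Its negative sign makes the mode grow:
\begin{equation}\label{sigma}
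\sigma=\pm1+i\,\frac{\epsilon^2\ell_+\ell_-}{\pi}=\pm1+i\,\frac{L_+L_-}{\pi J}.
\end{equation}
In terms of the time $t$, this is our main result:
\begin{equation}\label{main}
\boxed{\ \omega_R=\pm\frac{r_0}{2J},\qquad \omega_I=\frac{r_0^3\,e^{\pi C/2r_0}}{2\pi J^2}>0\ }
\end{equation}
Both expressions have relative corrections of order $\epsilon$, up to logarithms.
The mode is regular on the axis and at the throat.
Being outgoing with $\omega_I>0$, it decays exponentially at both infinities.
Hence, for each $C$, the wormholes with sufficiently large $J/r_0^2$ are unstable.

We now derive the growth rate a second time, from the energy balance.
This avoids the singular potential and includes gravitational radiation.
At finite amplitude $a$ the breathing mode is an exact solution of (\ref{JT}),
\begin{equation}
\Phi=qx,\qquad D=\epsilon\Big[1+(x+c)\tan x+\frac{a\cos\tau}{\cos x}\Big],
\end{equation}
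for which $I=\epsilon^2[(x+c)^2-a^2-\cos^2x-2a\cos\tau\cos x]$.
Using (\ref{mass}) and $\rho=\sqrt J\,D$, we read off
\begin{equation}
M_\pm=\sqrt J\Big[1-\frac{\epsilon^2}{4}(\ell_\pm^2-a^2)\Big],\qquad
Q_\pm=\pm\epsilon^{3/2}\sqrt J\,(\ell_\pm+a\cos\tau).
\end{equation}
The energy of the mode conjugate to $\tau$ is given by the second-order changes $\Delta M_\pm$ of the masses, at fixed $J$ and fixed $\Phi_+-\Phi_-=\pi q$ (compare \cite{HW}):
\begin{equation}\label{E}
E=\sum_\pm\frac{dt_\pm}{d\tau}\,\Delta M_\pm=\sum_\pm\frac{2J}{L_\pm}\,\Delta M_\pm=\frac{\pi J\epsilon\,a^2}{2\ell_+\ell_-}>0 .
\end{equation}
A second-order shift of $c$ cancels in this sum.

Phantom waves carry negative energy.
Averaged over a period, the mass in each end therefore changes at the rate
\begin{equation}
\frac{dM_\pm}{dt_\pm}=\Big\langle\Big(\frac{dQ_\pm}{dt_\pm}\Big)^2\Big\rangle-P^{\rm GW}_\pm .
\end{equation}
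We have omitted the higher phantom multipoles, which are smaller and have the same sign as the monopole.
The monopole term is of order $\epsilon^5a^2$.
By (\ref{small}) the oscillating quadrupole moment is $O(\epsilon^3M^3a)$, so the gravitational power is $P^{\rm GW}_\pm=O(\epsilon^{12}a^2)$.
Even a quadrupole moment as large as $M^3a$ would give only $O(\epsilon^6a^2)$.
Therefore
\begin{equation}\label{dE}
\frac{dE}{d\tau}=\sum_\pm\Big\langle\Big(\frac{dQ_\pm}{d\tau}\Big)^2\Big\rangle=J\epsilon^3a^2,\qquad
\mathrm{Im}\,\sigma=\frac1{2E}\frac{dE}{d\tau}=\frac{\epsilon^2\ell_+\ell_-}{\pi},
\end{equation}
in agreement with (\ref{sigma}).
Higher-order corrections to the throat change the energy and the flux only by factors that tend to one.
They cannot change the sign or the leading value of the growth rate.

For $C=0$ the throat area is $A\simeq8\pi J(1+\epsilon)$.
In terms of the variable $J/A$ used in \cite{Azad}, Eq.~(\ref{main}) then reads
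\begin{equation}
\omega\sqrt J\simeq\pm\frac\pi4\Big(1-\frac{8\pi J}{A}\Big)+i\,\frac{\pi^2}{16}\Big(1-\frac{8\pi J}{A}\Big)^3 .
\end{equation}

The slow growth accounts for the null result of \cite{SN} at their highest spin.
That model is the second row of Table~\ref{tab}, and it was evolved up to $t=75\,r_0$.
Equation (\ref{main}) gives a period of about $430\,r_0$ and an $e$-folding time of about $1600\,r_0$.
These values are rough, since $\epsilon\approx0.3$, but they far exceed the duration of the run.

For charged wormholes near extremality, the fit in \cite{charged} gives the power $3.1$, close to our cubic law.
In five dimensions the monopole flux has one more factor of $\omega$.
Our power counting would then suggest a fourth power, whereas the data of \cite{5D} were described by a sixth.
We leave this difference open.

\section{Zero Modes}

We now allow any spin and ask whether a mode can pass through $\omega=0$.
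Let $\omega=i\kappa$ with $\kappa$ small, and set $\kappa_\pm=\kappa L_\pm/L_+$.
For $\rho\ll1/|\kappa|$ the mode is a stationary perturbation of (\ref{metric}) with $\delta J=0$.
By the symmetry $(t,\varphi)\to(-t,-\varphi)$, terms linear in $\kappa$ enter the mode condition only through the radiation zones.
There $\delta\Phi=-\delta Q_\pm e^{-\kappa_\pm\rho}/\rho$, which gives $\delta\Phi_\pm=\kappa_\pm\delta Q_\pm$.
At large $\rho$, the $t\rho$ Einstein equation says that the enclosed mass changes at the rate $-\rho^2\partial_t\Phi\,\partial_\rho\Phi$.
This gives $\delta M_\pm=-Q_\pm\delta\Phi_\pm$.
To first order in $\kappa$, the mode condition is thus
\begin{equation}\label{low}
\delta M_\pm+\kappa_\pm Q_\pm\,\delta Q_\pm=0,\qquad \delta J=0 .
\end{equation}
In particular, a zero mode is a nontrivial stationary perturbation with $\delta J=\delta M_\pm=\delta\Phi_\pm=0$.
Below we write $m_\pm=M_\pm/L_\pm$ and $\lambda_\pm=\delta L_\pm/L_\pm$.

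\paragraph{Slow rotation.}
Let $J/r_0^2$ and $\mu=\pi^{-1}\ln(L_-/L_+)=C/2r_0$ be small and of the same order.
Then $q\simeq1$ and $\partial_rw\simeq-6J/R^4$.
The field equation for $f$ \cite{KK}, averaged over the sphere, becomes $\partial_r(R^2\partial_r\bar f)=\frac23R^4(\partial_rw)^2$, that is, $\bar f_{xx}=24J^2\cos^2x/r_0^4$.
Since $\bar f_x(\pm\pi/2)=\pm2m_\pm$, we find to second order
\begin{equation}
m_\pm=\pm\mu+\bar m,\qquad \bar m=\frac{3\pi J^2}{(L_+L_-)^2}.
\end{equation}
Write $\lambda_\pm=\lambda\mp\pi\,\delta\mu/2$, so that $\delta\bar m=-4\bar m\lambda$.
Condition (\ref{low}) reads $\delta m_\pm+(m_\pm+\kappa r_0)\lambda_\pm=0$.
At leading order, the difference of these two equations gives $\delta\mu=-\mu\lambda$.
Their sum gives $(\kappa r_0-3\bar m)\lambda=\pi\mu\,\delta\mu/2$.
Hence
\begin{equation}\label{second}
\omega_I=\frac{9\pi J^2}{r_0^5}-\frac{\pi C^2}{8r_0^3}.
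\end{equation}
This is the second unstable mode of \cite{Azad}.
For $C=0$ the coefficient $9\pi=28.27$ agrees with their fitted value $28.185$ to $0.3\%$.
For $C\ne0$, however, the mode does not start at $J=0$ as reported there.
It becomes unstable only above the small threshold $J=|C|r_0/\sqrt{72}$.

\paragraph{Arbitrary rotation.}
We now prove that \emph{a symmetric wormhole with $J\neq0$ has no zero mode}.
No expansion is used.
The argument combines the negative curvature of the target space, familiar from black hole uniqueness \cite{Weinstein}, with an exact eigenfunction of the linearized operator.

For the metric (\ref{metric}) the wave map equation is
\begin{equation}\label{hm}
\mathcal D_x\Psi_x+\frac{\sec^2x}{\sin\theta}\,\mathcal D_\theta(\sin\theta\,\Psi_\theta)=0,
\end{equation}
where $\mathcal D$ is the covariant derivative of the hyperbolic plane.
A stationary perturbation $\xi=\frac12\delta\Psi$, taken at fixed $(x,\theta)$, satisfies $\mathcal L\xi=0$, where
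\begin{gather}
\mathcal L=-\mathcal D_x^2-\frac{\sec^2x}{\sin\theta}\,\mathcal D_\theta\sin\theta\,\mathcal D_\theta+\mathcal R,\nonumber\\
\langle\xi,\mathcal R\xi\rangle=|\xi\wedge\Psi_x|^2+\sec^2x\,|\xi\wedge\Psi_\theta|^2\ge0 .
\end{gather}
Differentiating (\ref{hm}) with respect to $x$ gives $\mathcal L\Psi_x=-2\tan x\,\mathcal D_x\Psi_x$.
It follows that
\begin{equation}
\mathcal L\zeta=\zeta,\qquad \zeta=\tfrac12\cos x\,\Psi_x .
\end{equation}
At the two ends, asymptotic flatness gives
\begin{equation}
\ln X=2\ln\frac{L_\pm\sin\theta}{\cos x}+2m_\pm y+O(y^2),\qquad Y=2J(3z-z^3)+O(y\sin^4\theta).
\end{equation}
With the unit vector $\hat e=X\partial_X$ and $\delta J=0$, we therefore have
\begin{equation}\label{asy}
\xi=(\lambda_\pm+\delta m_\pm y)\,\hat e+O(y^2),\qquad \zeta=\pm(1-m_\pm y)\,\hat e+O(y^2).
\end{equation}

Let $\int$ denote integration over $x$ combined with the average over the sphere.
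For fields $\eta$ that tend to $\eta_\pm\hat e$ at the ends, define a symmetric bilinear form by
\begin{gather}
B(\eta,\eta)=\int P[\eta]-\sum_\pm m_\pm\eta_\pm^2,\nonumber\\
P[\eta]=|\mathcal D_x\eta|^2+\sec^2x\,|\mathcal D_\theta\eta|^2+\langle\eta,\mathcal R\eta\rangle .
\end{gather}
On the axis $\delta X/X$ is smooth and $\delta Y/X=O(\sin^2\theta)$, so the axis contributes no boundary terms.
Integrating by parts and using (\ref{asy}), we obtain
\begin{equation}\label{parts}
B(\xi,\eta)=-\sum_\pm\eta_\pm\frac{\delta M_\pm}{L_\pm},\qquad B(\zeta,\eta)=\int\langle\zeta,\eta\rangle .
\end{equation}

Suppose that $\eta_-=-\eta_+$.
Then $\eta_0=\eta-\eta_+\zeta$ vanishes at both ends, and the second identity in (\ref{parts}) gives
\begin{equation}\label{wirt}
B(\eta,\eta)-\int|\eta|^2=B(\eta_0,\eta_0)-\int|\eta_0|^2\ge\int\big[(\partial_x|\eta_0|)^2-|\eta_0|^2\big]\ge0 .
\end{equation}
The last step is Wirtinger's inequality on an interval of length $\pi$.

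On a symmetric wormhole we may split $\xi$ into parts that are odd and even under $x\to-x$, and treat them separately.
If $\xi$ is odd, or even with $\lambda_\pm=0$, then (\ref{wirt}) applies to $\xi$ itself.
Thus $B(\xi,\xi)>0$ unless $\xi=0$.

If $\xi$ is even with $\lambda_\pm\ne0$, we apply (\ref{wirt}) to $\eta=\xi\sin x$.
Expanding the derivative and using (\ref{parts}) gives
\begin{equation}
B(\eta,\eta)=B(\xi,\xi\sin^2x)+\int\cos^2x\,|\xi|^2=B(\xi,\xi)+\int\cos^2x\,|\xi|^2 .
\end{equation}
Consequently
\begin{equation}
B(\xi,\xi)\ge-\int\cos2x\,|\xi|^2=\frac12\int\cos^2x\;\partial_x^2|\xi|^2=\int\cos^2x\,P[\xi]\ge\int|\xi\wedge\Psi_\theta|^2 ,
\end{equation}
where we integrated by parts twice and then used $\mathcal L\xi=0$.
Now $|\xi\wedge\Psi_\theta|=|\delta X\,Y_\theta-\delta Y\,X_\theta|/2X^2$, which behaves as $6J|\lambda_\pm|\sin^3\theta/X$ near the ends.
So $B(\xi,\xi)>0$ in this case too.

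For a zero mode, (\ref{parts}) gives $B(\xi,\xi)=0$, and hence $\xi=0$.
The stationary $\delta\Phi$ is harmonic and vanishes at both ends, so it vanishes as well.
The remaining metric functions are determined by $\Psi$ and $\Phi$.
This completes the proof.

The vanishing of the main eigenvalue at a critical $J_c$, obtained in \cite{Azad} from a quadratic law, therefore cannot occur on the symmetric family.
The even case also shows that $\partial M/\partial r_0<0$ at fixed $J$.
Thus $J/M^2$ decreases strictly with $J/r_0^2$, as was observed numerically \cite{SN}.

\section{Conclusions}

Rapid rotation does not stabilize four-dimensional EB wormholes.
Near the extremal Kerr limit the throat has a breathing mode of positive energy.
This mode modulates the scalar charges of the mouths, radiates negative energy, and grows at the rate (\ref{main}).
Rotation can make the growth time arbitrarily long compared with the mass, but along this branch the rate vanishes only in the black hole limit.

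At slow rotation we have obtained the second unstable mode in closed form.
For symmetric wormholes we have also proved that no radial-led mode can become stable by passing through zero frequency, at any nonzero spin.

We have not shown that the instability is present at every intermediate spin.
On the symmetric family, a stable window would require the unstable modes to reach a nonzero real frequency, where the gravitational and phantom fluxes cancel.
Any such window would have to close again before the extremal limit.
We expect instead that the two modes of \cite{Azad} merge and continue into the pair (\ref{main}), which a spectral calculation could test.

\end{document}
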